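\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\qed{\hfill\vrule height5pt width5pt depth0pt}
\def\d{{\rm d}}
\newcommand{\Var}{\mbox{\rm Var}}
\newcommand{\Cov}{\mbox{\rm Cov}}
\newcommand{\proof}{\noindent {\bf Proof:\ }}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}

\begin{document}
\title{Optimal switching rules for two-queue polling systems with L\'evy inputs: a proof of the Hofri--Ross conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how a server should alternate between two queues with switchover times and switching costs so as to minimize the total workload. Under both the discounted and the long run average criterion, it is optimal to empty the current queue and to leave it once the other queue has reached a threshold. For Poisson arrivals this was conjectured by Hofri and Ross in 1987. We prove it for their model and for general, possibly dependent, L\'evy inputs, and we give equations for the optimal thresholds.
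\end{abstract}

\section{Introduction}
A classical fact about queues with vacations or switchover times (e.g., \cite{FC,BG}) is that the steady state workload splits into two independent parts. One is the workload of the same system without interruptions. The other is the workload at a moment when the server is not working. \cite{KW} carried this over to L\'evy inputs, and \cite{BK} to interruptions that begin and end at arbitrary stopping times. As noted at the end of \cite{BK}, this opens the way to polling systems in which the server bases its moves on the entire state.

The server has no influence on the first part, whereas the second depends on everything it does. So one would like to know which polling mechanism makes the second part smallest, with a charge for each switch if switching is costly. Even for two queues, only half of the answer has been known. Hofri and Ross \cite{HR} considered two Poisson streams with a common service time distribution and a common holding cost. They proved that the server should never leave a nonempty queue (see also \cite{LSB,LNT}). The other half concerns an empty queue, where the server can either leave or wait for more work. They conjectured that it should leave exactly when the other queue has reached a threshold, both for discounted and for average costs. We are not aware of a proof in the literature.

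The main result of this paper is that the conjecture is true. It remains true for batch arrivals, for different service time distributions at the two queues when the cost is the total workload, and for an arbitrary two-dimensional subordinator as input. Optimality is among all nonanticipating policies, and no asymptotic regime is involved.

The proof starts from the decomposition, by which only the time that the server spends not working has to be counted. We then observe that one subordinator describes two different things: what happens elsewhere while the server clears the work in a queue, and what happens elsewhere while it waits at that queue. This allows us to replace the dynamic programming equations by equations for the marginal cost of leaving, and these preserve monotonicity.

Section~\ref{sec:prelim} sets up the model and three lemmas. The discounted problem is solved in Theorem~\ref{th:disc} of Section~\ref{sec:disc}, and the average cost problem in Theorem~\ref{th:avg} of Section~\ref{sec:avg}. In Section~\ref{sec:polling} we deduce the conjecture in its original form and relate the results to other work on the control of polling systems. Surveys of this area can be found in \cite{BMW,BB}.

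\section{Preliminaries}\label{sec:prelim}
Throughout, $\{i,j\}=\{1,2\}$, $e_1,e_2$ are the unit vectors, $a^+=\max(a,0)$ and $a^-=\max(-a,0)$. The {\em contents} of the two queues at time $t$ are $X(t)=(X_1(t),X_2(t))\in\mathbb{E}^2$, and the input is a c\`adl\`ag L\'evy process $A=(A_1,A_2)$ with nondecreasing coordinates, which may be dependent. We treat two models at once.
\begin{description}
\item{(W)} $\mathbb{E}=\mathbb{R}_+$ and the content of a queue is its workload. We set $\Lambda_i(x)=x$ and $m_i=1$.
\item{(N)} $\mathbb{E}=\mathbb{Z}_+$, the content is the number of customers, and $A$ is compound Poisson. The service times at queue $i$ are positive, i.i.d.\ with mean $m_i$, independent of everything else, and not known in advance. $\Lambda_i(x)$ denotes the sum of $x$ of them.
\end{description}
In both cases $\Lambda_i(x)$ is the work represented by a content $x$ in queue $i$. Whenever it appears in a formula it is independent of the other random variables there. Let $B_i(t)$ be the work brought to queue $i$ during $(0,t]$ and let $B=B_1+B_2$. We assume that $\rho_i=EB_i(1)>0$ and $\rho=\rho_1+\rho_2<1$.

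While at a queue, the server may work there at a rate of at most one, idle, or leave. In (N) a service, once begun, is carried out at rate one to its end before the server does anything else. Leaving queue $i$ costs $K_i\ge0$ and starts a switchover to queue $j$ which cannot be interrupted. Its length is distributed like $\sigma_i$ and is independent of the past and of the input. We assume that $P(\sigma_1+\sigma_2>0)>0$. A {\em policy} is any rule for these decisions, possibly randomized, that does not anticipate future input, switchover times or service times. The {\em threshold policy} $(b_1,b_2)$, where $b_i\in\mathbb{E}\cup\{\infty\}$, works whenever it can and leaves queue $i$ at the first moment at which $X_i=0$ and $X_j\ge b_i$.

Let $V(t)$ be the total workload and let $L(t)$ be $t$ minus the work done by time $t$. Thus $L$ measures the time spent idling or switching. Let $\tau_1\le\tau_2\le\ldots$ be the times at which the server leaves a queue, and $K(n)$ the cost incurred at $\tau_n$. For a discount rate $q>0$ we wish to minimize
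\begin{equation}
J_q=E\Big[\int_0^\infty e^{-qt}V(t)\d t+\sum_nK(n)e^{-q\tau_n}\Big].
\end{equation}
If $X(0)=x$ then $EV(0)=v(x)$, where $v(x)=m_1x_1+m_2x_2$. Since $V(t)=V(0)+B(t)-t+L(t)$, integration gives the following discounted counterpart of the workload decomposition.

\begin{Lemma}\label{lem:dec}
For every policy,
\begin{equation}\label{eq:dec}
J_q=\frac{v(x)}{q}-\frac{1-\rho}{q^2}+\frac{C}{q},\qquad
C=E\Big[\int_0^\infty e^{-qt}\d L(t)+q\sum_nK(n)e^{-q\tau_n}\Big].
\end{equation}
\end{Lemma}
So it suffices to minimize $C$. A switch from queue $i$ at time $0$ contributes to $C$ the amount
\begin{equation}
k_i=qK_i+E\int_0^{\sigma_i}e^{-qt}\d t\ .
\end{equation}

Next, for $u\ge0$ let
\begin{equation}
T_i(u)=\inf\{t|\ t-B_i(t)>u\},\quad \Gamma_i(u)=A_j(T_i(u)),\quad Z_i(u)=B_j(T_i(u)).
\end{equation}
Thus $T_i(u)$ is the time needed to empty queue $i$ when it holds $u$ units of work. During that time queue $j$ receives content $\Gamma_i(u)$, which amounts to work $Z_i(u)$. Since $t-B_i(t)$ has no positive jumps, $(T_i,\Gamma_i,Z_i)$ is a subordinator (cf.\ \cite[Ch.\ VII]{Bertoin}), and by Wald's identity
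\begin{equation}\label{eq:alpha}
ET_i(1)=\frac1{1-\rho_i},\qquad EZ_i(1)=m_jE\Gamma_i(1)=\alpha_i:=\frac{\rho_j}{1-\rho_i}<1 .
\end{equation}
Note that $1-\alpha_i=(1-\rho)/(1-\rho_i)$. Write $Ee^{-qT_i(u)}=e^{-\Phi_iu}$. By Jensen's inequality $0<\Phi_i\le q/(1-\rho_i)$. Let $\Pi_i$ be the L\'evy measure of $(T_i,Z_i)$, let $c_i$ be the drift of $Z_i$, and define a measure on $\mathbb{R}_+$ by
\begin{equation}\label{eq:mu}
\mu_i(\d y)=c_i\delta_0(\d y)+\Big(\int e^{-qt}1_{\{z>y\}}\Pi_i(\d t,\d z)\Big)\d y .
\end{equation}
Its total mass $|\mu_i|$ is at most $\alpha_i$.

Suppose that the server stays at queue $i$ forever and works whenever it can. If that queue initially holds $z$ units of work, then $L(t)$ equals
\[
L^0(t)=\sup_{s\le t}\,(s-B_i(s)-z)^+ .
\]
For measurable $\varphi\ge0$ on $\mathbb{E}$ and $x\in\mathbb{E}^2$, take $z=\Lambda_i(x_i)$ and set
\begin{align}\label{eq:G}
G_i\varphi(x)&=E\int_0^\infty e^{-qt}\varphi(x_j+A_j(t))\d L^0(t)\\
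&=E\int_{\Lambda_i(x_i)}^\infty e^{-qT_i(u)}\varphi(x_j+\Gamma_i(u))\d u .\nonumber
\end{align}
This is the cost of staying forever when idle time is charged at rate $\varphi(X_j)$. The next lemma finds the rate that produces a given cost.

\begin{Lemma}\label{lem:rep}
Let $k\ge0$ and let $f\ge0$ be measurable on $\mathbb{R}_+$. For $y\in\mathbb{E}$ set
\[
F(y)=k+E\int_{\Lambda_j(y)}^\infty f(z)\d z,\qquad
w(y)=\Phi_iF(y)+E\int f(\Lambda_j(y)+z)\mu_i(\d z).
\]
Then $G_iw(ye_j)=F(y)$.
\end{Lemma}
\proof
Let $\Psi(\theta)=-\log Ee^{-qT_i(1)-\theta Z_i(1)}$ for $\theta>0$. The measure $E\int_0^\infty e^{-qT_i(u)}1_{\{Z_i(u)\in\cdot\}}\d u$ has Laplace transform $1/\Psi(\theta)$. By the L\'evy--Khinchin formula, $\Phi_i\d z+\mu_i(\d z)$ has transform $\Psi(\theta)/\theta$. Hence the convolution of the two is Lebesgue measure on $\mathbb{R}_+$. Jointly with $T_i(u)$, the variable $\Lambda_j(y+\Gamma_i(u))$ is distributed like $\Lambda_j(y)+Z_i(u)$. Therefore the terms of $w$ that involve $f$ contribute $E\int_0^\infty f(\Lambda_j(y)+z)\d z$ to $G_iw(ye_j)$. The constant $\Phi_ik$ contributes $\Phi_ik\int_0^\infty e^{-\Phi_iu}\d u=k$.\qed

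\begin{Lemma}\label{lem:visit}
Let $\varphi:\mathbb{E}\to[0,1]$ be nonincreasing. Suppose that the server starts at queue $i$ with $X(0)=x$ and leaves it at time $\tau\le\infty$. Then, for every policy,
\begin{align}\label{eq:visit}
&E\Big[\int_0^\tau e^{-qt}\d L(t)+e^{-q\tau}G_i\varphi(X(\tau))\Big]\\
&\qquad\ge G_i\varphi(x)+E\int_0^\tau e^{-qt}\big(1-\varphi(X_j(t))\big)\d L(t),\nonumber
\end{align}
with equality if the server works whenever it can.
\end{Lemma}
\proof
Modify the policy so that from time $\tau$ on the server stays and works whenever it can, and let $\tilde L$ be the resulting version of $L$. The work done by time $s$ is at most the initial work plus $B_i(s)$, and $\tilde L$ is nondecreasing. Hence $\tilde L(t)\ge L^0(t)$ for all $t$, with equality if the server always works when it can. The function $h(t)=e^{-qt}\varphi(x_j+A_j(t))$ is nonincreasing and tends to zero, so $\int h\,\d\tilde L\ge\int h\,\d L^0$. By the strong Markov property at $\tau$,
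\[
E\int_0^\infty h\,\d\tilde L=E\Big[\int_0^\tau h\,\d L+e^{-q\tau}G_i\varphi(X(\tau))\Big],
\]
and (\ref{eq:visit}) follows.\qed

\section{Optimality of threshold policies under discounting}\label{sec:disc}
Suppose that the server leaves queue $i$ when that queue is empty and queue $j$ holds $z$ units of work. Let $\Theta_i(z)$ be the time until it has emptied queue $j$, and $Y_i(z)$ the content of queue $i$ at that moment. That is,
\begin{equation}
\Theta_i(z)=\sigma_i+T_j\big(z+B_j(\sigma_i)\big),\qquad Y_i(z)=A_i(\sigma_i)+\Gamma_j\big(z+B_j(\sigma_i)\big),
\end{equation}
where $(T_j,\Gamma_j)$ is independent of the switchover and of the input during it. Both are nondecreasing in $z$. Consider the following equations for a pair of functions $\varphi_1,\varphi_2:\mathbb{E}\to[0,1]$:
\begin{align}
f_i(z)&=E\big[e^{-q\Theta_i(z)}\varphi_j(Y_i(z))\big],\label{eq:f}\\
w_i(y)&=\Phi_i\Big(k_i+E\int_{\Lambda_j(y)}^\infty f_i(z)\d z\Big)+E\int f_i(\Lambda_j(y)+z)\mu_i(\d z),\label{eq:w}\\
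\varphi_i(y)&=\min(1,w_i(y)).\label{eq:phi}
\end{align}
The functions $w_i$ are finite because $f_i(z)\le e^{-\Phi_jz}$. We first prove the main theorem and then explain what these functions mean.

\begin{Theorem}\label{th:disc}
Iterating (\ref{eq:f})--(\ref{eq:phi}) from $\varphi_1=\varphi_2=0$ gives an increasing sequence which converges to a solution. For this solution $w_1$ and $w_2$ are continuous and nonincreasing. Let
\begin{equation}
b_i=\inf\{y\in\mathbb{E}|\ w_i(y)\le1\}.
\end{equation}
Then the threshold policy $(b_1,b_2)$ minimizes $J_q$ among all policies, for every initial state. If the server starts at queue $i$ with $X(0)=x$, the minimal value of $C$ is $G_i\varphi_i(x)$.
\end{Theorem}

\proof
{\em Step 1: the fixed point.} Let $\ell=q/(1-\rho)$. Suppose that $\varphi_j$ is nonincreasing with Lipschitz constant $\ell m_i$. Since $\Theta_i$ and $Y_i$ are nondecreasing, (\ref{eq:alpha}) gives, for $\epsilon>0$,
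\[
0\le f_i(z)-f_i(z+\epsilon)\le\epsilon\Big(\frac{q}{1-\rho_j}+\alpha_j\ell\Big)=\epsilon\ell .
\]
Hence, using also $f_i\le1$, for $y<y'$
\begin{equation}\label{eq:lip}
0\le w_i(y)-w_i(y')\le m_j(y'-y)(\Phi_i+\alpha_i\ell)\le \ell m_j(y'-y).
\end{equation}
So the iteration preserves monotonicity and these Lipschitz constants. It also preserves the pointwise order between pairs of functions. The iterates therefore increase, and by monotone convergence their limit is a solution which satisfies (\ref{eq:lip}).

{\em Step 2: an empty queue.} For $x\in\mathbb{E}^2$ define
\begin{equation}\label{eq:HS}
H_i(x)=G_i\varphi_i(x),\qquad S_i(x)=k_i+E\big[e^{-q\sigma_i}H_j(x+A(\sigma_i))\big].
\end{equation}
These functions are bounded. They will turn out to be the optimal cost at queue $i$ and the cost of leaving it at once. By (\ref{eq:G}) and (\ref{eq:f}),
\begin{equation}\label{eq:S}
S_i(ye_j)=k_i+E\int_{\Lambda_j(y)}^\infty f_i(z)\d z .
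\end{equation}
Lemma~\ref{lem:rep} now gives $S_i(ye_j)=G_iw_i(ye_j)$, so that
\begin{equation}\label{eq:gap}
S_i(ye_j)-H_i(ye_j)=G_i(w_i-1)^+(ye_j)\ge0 .
\end{equation}
Since $w_i$ is nonincreasing and $\Gamma_i\ge0$, this difference vanishes for $y\ge b_i$.

{\em Step 3: a nonempty queue.} We show that $H_i\le S_i$ on all of $\mathbb{E}^2$. Let $\epsilon_i=\sup_x(H_i(x)-S_i(x))^+<\infty$. Fix $z\in\mathbb{E}$ and let $(T,\Gamma)$ be distributed like $(T_1,\Gamma_1)$ evaluated at $\Lambda_1(z)$, independently of everything else. Define
\[
Rh(x)=E\big[e^{-qT}h(x+\Gamma e_2)\big].
\]
Since $(T_1,\Gamma_1)$ has stationary independent increments, (\ref{eq:G}) gives $H_1(x+ze_1)=RH_1(x)$. The operator $R$ commutes with the expectation in (\ref{eq:HS}), and $Rk_2\le k_2$. Therefore
\begin{equation}\label{eq:RS}
RS_2(x)\le S_2(x+ze_1).
\end{equation}

Now start the server at queue $2$ with contents $x+ze_1$ and run the threshold policy until it leaves, at time $\tau$. Up to $\tau$, the process $L$ increases only when $X_2=0$ and $X_1<b_2$, and then $\varphi_2(X_1)=1$. Lemma~\ref{lem:visit} and Step 2 thus give
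\begin{equation}\label{eq:run}
H_2(x+ze_1)=E\Big[\int_0^\tau e^{-qt}\d L(t)+e^{-q\tau}S_2(X(\tau))\Big].
\end{equation}
A server that starts with contents $x+\gamma e_2$ can set the amount $\gamma$ aside and copy this run. It then has the same $L$ and leaves behind $X(\tau)-ze_1+\gamma e_2$. By Lemma~\ref{lem:visit} and the definition of $\epsilon_2$,
\[
H_2(x+\gamma e_2)\le E\Big[\int_0^\tau e^{-qt}\d L(t)+e^{-q\tau}S_2(X(\tau)-ze_1+\gamma e_2)\Big]+\epsilon_2 .
\]
Put $\gamma=\Gamma$, multiply by $e^{-qT}$ and take expectations. By (\ref{eq:RS}) and (\ref{eq:run}) we obtain
\begin{equation}\label{eq:RH}
RH_2(x)\le H_2(x+ze_1)+\epsilon_2 .
\end{equation}
Using (\ref{eq:gap}) and then (\ref{eq:RH}), for all $y,z\in\mathbb{E}$,
\begin{align*}
H_1(ze_1+ye_2)&=RH_1(ye_2)\le RS_1(ye_2)\\
&\le k_1+E\big[e^{-q\sigma_1}RH_2(ye_2+A(\sigma_1))\big]\\
&\le S_1(ze_1+ye_2)+\epsilon_2Ee^{-q\sigma_1}.
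\end{align*}
Hence $\epsilon_1\le\epsilon_2Ee^{-q\sigma_1}$, and by symmetry $\epsilon_2\le\epsilon_1Ee^{-q\sigma_2}$. As $Ee^{-q\sigma_1}Ee^{-q\sigma_2}<1$, both are zero.

{\em Step 4: verification.} Take any policy that starts at queue $i$ with $X(0)=x$. Let $t_n$ be the end of the $n$th switchover, with $t_0=0$. Let $i(n)$ be the queue visited during $[t_{n-1},\tau_n]$ and $j(n)$ the other one. Apply Lemma~\ref{lem:visit} to each visit and (\ref{eq:HS}) to each switchover, and sum. The remainder after $n$ switchovers tends to zero, because $H_1,H_2$ are bounded and $Ee^{-qt_n}\to0$. This gives
\begin{align}\label{eq:regret}
C\ge H_i(x)&+E\sum_n\int_{t_{n-1}}^{\tau_n}e^{-qt}\big(1-\varphi_{i(n)}(X_{j(n)}(t))\big)\d L(t)\\
&+E\sum_ne^{-q\tau_n}\big(S_{i(n)}-H_{i(n)}\big)(X(\tau_n)),\nonumber
\end{align}
with equality for policies that work whenever they can. All terms in the two sums are nonnegative. Under the threshold policy $(b_1,b_2)$ the first sum vanishes, as in (\ref{eq:run}), and the second vanishes by Step 2. Lemma~\ref{lem:dec} completes the proof.\qed

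\medskip
The meaning of $w_i$ can be read off from the identity $S_i(ye_j)=G_iw_i(ye_j)$. Leaving an empty queue costs as much as staying forever would cost if idle time were charged at rate $w_i(X_j)$. The true charge is one, so waiting pays as long as $w_i(X_j)>1$. Since $w_i$ is nonincreasing and queue $j$ can only grow, waiting never pays again once this fails. As $y\to\infty$, $w_i(y)$ decreases to $\Phi_ik_i$, so $b_i$ is finite whenever $\Phi_ik_i<1$.

\begin{Remark}\rm
Step 2 puts the decision at an empty queue into the monotone case of optimal stopping \cite{CRS}. Writing a stopping cost as the integral of a monotone charge is an idea familiar from index policies; see \cite{BEK}. Step 3 is an interchange argument in the spirit of \cite{HR,LNT}, included to cover both models. The point that settles the conjecture is that the charges $w_1,w_2$ satisfy the closed system (\ref{eq:f})--(\ref{eq:phi}).
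\end{Remark}

\section{What happens without discounting?}\label{sec:avg}
In this section we assume that $\Var B(1)$, $E\sigma_1^2$ and $E\sigma_2^2$ are finite. Let
\begin{equation}
M(t)=E\Big[\int_0^tV(s)\d s+\sum_{\tau_n<t}K(n)\Big].
\end{equation}
The average cost of a policy is $\limsup_{t\to\infty}M(t)/t$. Let $g$ be its infimum over all policies and initial states. If $g=\infty$ then every policy is optimal, so we suppose that $g<\infty$. Write
\begin{equation}
g=\bar w+d,\qquad \bar w=\frac{\Var B(1)}{2(1-\rho)} .
\end{equation}
Here $\bar w$ is the mean workload of the system without switchovers. When $K_1=K_2=0$, the constant $d$ therefore plays the role of the smallest attainable mean of the second component in the decomposition, called $W_d$ in \cite{BK}.

As $q\downarrow0$, the measure $\mu_i$ increases to $\alpha_i$ times the law of a random variable $U_i$. This law is the generalized stationary excess distribution of the jumps of $Z_i$, of the kind that appears in \cite{BK}, and $2\alpha_iEU_i=\Var Z_i(1)$. Taking all ingredients independent, let $\hat Y_i(y)=Y_i(\Lambda_j(y)+U_i)$. By (\ref{eq:alpha}),
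\begin{equation}\label{eq:means}
E\Theta_i(z)=\frac{z+E\sigma_i}{1-\rho_j},\qquad m_iEY_i(z)=\rho_iE\Theta_i(z)=\alpha_j(z+E\sigma_i).
\end{equation}

\begin{Theorem}\label{th:avg}
Under the above assumptions, the equations
\begin{equation}\label{eq:chi}
\chi_i(y)=m_jy-d+\alpha_iE\big[\sigma_i+d-m_i\hat Y_i(y)+\chi_j^+(\hat Y_i(y))\big],\qquad y\in\mathbb{E},
\end{equation}
have a unique solution $(\chi_1,\chi_2)$ of at most linear growth. Each $\chi_i$ is continuous and increases strictly to infinity. Let $b_i=\min\{y\in\mathbb{E}|\ \chi_i(y)\ge0\}$. Then the threshold policy $(b_1,b_2)$ has average cost $g$ from every initial state, and so it is optimal. Moreover, there is a constant $c$ such that under this policy $M(t)\le gt+c(1+|x|^2)$ for all $t\ge0$ and $X(0)=x$.
\end{Theorem}

\proof
We let the discount rate vanish, a standard route (e.g., \cite{Schal}). All objects of Section~\ref{sec:disc} depend on $q$, and we recall that $\ell=q/(1-\rho)$. The letter $c$ denotes finite constants that do not depend on $q$, for small $q$, or on the state.

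{\em Step 1: a lower bound.} Let $g_q=\min_iH_i(0)-1/\ell$. By (\ref{eq:dec}), $g_q/q\ge0$ is the smaller of the two optimal values of $J_q$ for an empty system.

Under any policy, the expected cost incurred from a time $t$ on, discounted to time $t$, is at least $g_q/q$. To see this, consider a second system that is empty at time $t$ and receives the same input afterwards. Its server is placed at the queue where the first server is, or to which it is moving, and idles until that move ends. It then switches when the first server does, and serves the work that arrived after $t$ when the first server does. The second system never has more work than the first, and it pays the same switching costs.

In particular $qJ_q\ge g_q$ for every policy and initial state. Since $\limsup_{q\downarrow0}qJ_q$ is at most the average cost, we have
\[
\gamma:=\limsup_{q\downarrow0}g_q\le g .
\]
The functions $H_j$ are nonincreasing in both coordinates, so $H_i(0)\le S_i(0)\le k_i+H_j(0)$. Hence $s_i=S_i(0)-1/\ell$ lies between $g_q$ and $g_q+k_1+k_2$, and is bounded as $q\downarrow0$.

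{\em Step 2: compactness.} Let $\chi_i^q=(1-w_i)/\ell$, so that $\varphi_i=1-\ell(\chi_i^q)^+$. By (\ref{eq:lip}), $\chi_i^q$ is nondecreasing with Lipschitz constant $m_j$. By (\ref{eq:w}) and (\ref{eq:S}),
\begin{align}\label{eq:three}
\chi_i^q(y)={}&\frac{1-|\mu_i|-\Phi_iS_i(0)}{\ell}+\frac{\Phi_i}{\ell}E\int_0^{\Lambda_j(y)}f_i(z)\d z\\
&+E\int\frac{1-f_i(\Lambda_j(y)+z)}{\ell}\,\mu_i(\d z).\nonumber
\end{align}
With $T=T_i(1)$ and $Z=Z_i(1)$ we have the expansions
\[
\Phi_i=\frac{q}{1-\rho_i}-\frac{q^2}{2}\Var T+o(q^2),\qquad |\mu_i|=\alpha_i-q\,\Cov(T,Z)+o(q).
\]
So the first term in (\ref{eq:three}) equals
\[
\tfrac12\Var\big((1-\rho)T+Z\big)-\tfrac12\Var Z-(1-\alpha_i)s_i+o(1).
\]
Since $T=1+B_i(T)$, we have $(1-\rho)T+Z=1+B(T)-\rho T$. By Wald's second identity, its variance is $ET\,\Var B(1)=2(1-\alpha_i)\bar w$. The first term in (\ref{eq:three}) is therefore
\begin{equation}\label{eq:first}
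(1-\alpha_i)(\bar w-s_i)-\alpha_iEU_i+o(1),
\end{equation}
which is bounded. For the third term, (\ref{eq:f}) gives
\begin{equation}\label{eq:third}
\frac{1-f_i(z)}{\ell}=E\Big[\frac{1-e^{-q\Theta_i(z)}}{\ell}+e^{-q\Theta_i(z)}(\chi_j^q)^+(Y_i(z))\Big].
\end{equation}
This is nonnegative, nondecreasing in $z$, and at most $(\chi_j^q)^+(0)+c(1+z)$. It follows that $-c\le\chi_i^q(0)\le c+\alpha_i(\chi_j^q)^+(0)$. As $\alpha_1,\alpha_2<1$, both $\chi_1^q(0)$ and $\chi_2^q(0)$ are bounded. Consequently
\begin{equation}\label{eq:near1}
1-\varphi_i(y)\le cq(1+y),\qquad 1-f_i(z)\le cq(1+z).
\end{equation}
Thus the second term in (\ref{eq:three}) tends to $(1-\alpha_i)m_jy$. Hence there is a $\bar b\in\mathbb{E}$ such that $\chi_i^q(\bar b)\ge1$ for both $i$ and all small $q$. The expected time that the nonzero subordinator $\Gamma_i$ spends in $[0,\bar b]$ is finite, so (\ref{eq:gap}) yields
\begin{equation}\label{eq:gap2}
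S_i(ye_j)-H_i(ye_j)=\ell\,G_i(\chi_i^q)^-(ye_j)\le cq\,(\chi_i^q)^-(y)\le cq .
\end{equation}

{\em Step 3: dependence on the initial state.} By (\ref{eq:G}) and (\ref{eq:near1}),
\[
H_i(x)\le H_i(x_je_j)-m_ix_i+cq(1+|x|^2).
\]
By (\ref{eq:gap}), (\ref{eq:S}) and (\ref{eq:near1}),
\[
H_i(x_je_j)\le S_i(x_je_j)\le S_i(0)-m_jx_j+cq(1+x_j^2).
\]
Together with (\ref{eq:gap2}) these give
\begin{equation}\label{eq:rel}
v(x)+H_i(x)\le H_i(0)+cq(1+|x|^2).
\end{equation}
We insert this, for queue $j$, into the definition of $S_i(0)$ and use $H_j(0)\ge1/\ell$:
\begin{align*}
H_i(0)\le S_i(0)&\le k_i+H_j(0)Ee^{-q\sigma_i}-\rho E\big[\sigma_ie^{-q\sigma_i}\big]+cq\\
&\le E\sigma_i+H_j(0)-(1-\rho)E\sigma_i-\rho E\sigma_i+cq=H_j(0)+cq .
\end{align*}
Hence $|H_1(0)-H_2(0)|\le cq$ and $s_i=g_q+O(q)$. By (\ref{eq:dec}) and (\ref{eq:rel}), the optimal discounted cost from contents $x$, at either queue, satisfies
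\begin{equation}\label{eq:Jstar}
J_q^*\le g_q/q+c(1+|x|^2).
\end{equation}

{\em Step 4: the limit.} By the Arzel\`a--Ascoli theorem there is a sequence $q\downarrow0$ along which $g_q\to\gamma$ and $\chi_i^q\to\chi_i$ uniformly on bounded sets. From now on $q$ belongs to this sequence. The limits are nondecreasing and Lipschitz, and $\chi_i(\bar b)\ge1$. By (\ref{eq:three})--(\ref{eq:third}) and dominated convergence,
\begin{align*}
\chi_i(y)={}&(1-\alpha_i)(m_jy+\bar w-\gamma)-\alpha_iEU_i\\
&+\alpha_iE\big[(1-\rho)\Theta_i(\Lambda_j(y)+U_i)+\chi_j^+(\hat Y_i(y))\big].
\end{align*}
By (\ref{eq:means}), $(1-\rho)E\Theta_i(z)=z+E\sigma_i-m_iEY_i(z)$. So this is (\ref{eq:chi}) with $\gamma-\bar w$ in place of $d$. In that equation the part not involving $\chi_j^+$ is affine in $y$ with slope $(1-\alpha_1\alpha_2)m_j>0$, and the rest is nondecreasing. Hence $\chi_i$ increases strictly to infinity.

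If $(\xi_1,\xi_2)$ is the difference of two solutions, then $|\xi_i(y)|\le\alpha_iE|\xi_j(\hat Y_i(y))|$. Iterating this from a linear bound, with the help of (\ref{eq:means}), gives $\xi_1=\xi_2=0$. The same estimate shows that successive approximation converges to the solution from any start of linear growth.

{\em Step 5: the threshold policy.} Let $b_i=\min\{y|\ \chi_i(y)\ge0\}\le\bar b$ and fix $t$. Consider the policy that uses the thresholds $(b_1,b_2)$ before time $t$, and those of Theorem~\ref{th:disc} from time $t$ on. For this policy (\ref{eq:regret}) is an equality, and only times before $t$ contribute to the sums.

Let $\eta_q=\max_i\sup_{y\le\bar b}|\chi_i^q(y)-\chi_i(y)|$, which tends to zero. Before time $t$ the server waits at queue $i$ only when $\chi_i(X_j)<0$, and then $1-\varphi_i(X_j)\le\ell\eta_q$. It leaves only when $\chi_i(X_j)\ge0$, and then $S_i-H_i\le cq\eta_q$ by (\ref{eq:gap2}). The expected number of switches before $t$ is finite, by comparison with the renewal process of the switchover times. Therefore the cost of this policy satisfies $J_q\le J_q^*+o(1)$ as $q\downarrow0$.

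On the other hand, Step 1 gives $J_q\ge e^{-qt}(M(t)+g_q/q)$, where $M(t)$ refers to the policy $(b_1,b_2)$. With (\ref{eq:Jstar}),
\[
M(t)\le\frac{e^{qt}-1}{q}\,g_q+e^{qt}\big(c(1+|x|^2)+o(1)\big)\longrightarrow\gamma t+c(1+|x|^2).
\]
The average cost of $(b_1,b_2)$ is thus at most $\gamma\le g$. Hence $\gamma=g$, which completes the proof.\qed

\medskip
Equation (\ref{eq:chi}) has a direct interpretation. By waiting a little longer, the server adds non-working time during which the workload is $m_jy$, to be compared with the benchmark $d$. The last term accounts for the extra work that meanwhile reaches the other queue. The right side is nonincreasing in $d$, so both thresholds are nondecreasing functions of this one constant. The search for an optimal policy is thereby reduced to a one-parameter family of threshold pairs. We also get an explicit bound.

\begin{Corollary}
Let $r_i=\rho_j\big(E\sigma_i+\rho_iE(\sigma_1+\sigma_2)/(1-\rho)\big)$. The policy of Theorem~\ref{th:avg} leaves an empty queue $i$ whenever $m_jX_j\ge d-r_i$.
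\end{Corollary}
\proof
One checks that $r_i=\alpha_i(E\sigma_i+r_j)$. Hence the functions $m_jy-d+r_i$ solve (\ref{eq:chi}) with $\chi_j^+$ replaced by $\chi_j$. Successive approximations of (\ref{eq:chi}) started from them are therefore nondecreasing, so $\chi_i(y)\ge m_jy-d+r_i$.\qed

\section{Applications to polling systems}\label{sec:polling}
The model of Hofri and Ross \cite{HR} is (N) with two independent Poisson streams and a common service time distribution. Their holding cost is $h>0$ per customer per unit time, rather than a cost per unit of work. The following corollary is their conjecture. It also allows batch arrivals and simultaneous arrivals at the two queues.

\begin{Corollary}\label{cor:HR}
In model (N), suppose that the service times at both queues are distributed like $D$, and replace the cost rate $V$ by $h(X_1+X_2)$. For every discount rate, some threshold policy is optimal for all initial states. Under the assumptions of Section~\ref{sec:avg}, some threshold policy with finite thresholds minimizes the average cost for all initial states.
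\end{Corollary}
\proof
Let $\beta=Ee^{-qD}$ and $m=ED$, and let $\lambda$ be the total arrival rate of customers. A service that starts at time $s$ reduces $E\int e^{-qt}(X_1+X_2)\d t$ by $e^{-qs}\beta/q$. It adds $e^{-qs}(1-\beta)/q$ to $E\int e^{-qt}(\d t-\d L(t))$. Hence, up to a term that does not depend on the policy, the discounted holding cost is
\[
\frac{h\beta}{1-\beta}\,E\int_0^\infty e^{-qt}\d L(t).
\]
The first claim follows from Theorem~\ref{th:disc} with $K_i$ replaced by $K_i(1-\beta)/(hq\beta)$.

For the second claim, let $n(t)$ be the expected number of services started by time $t$. A waiting customer contributes zero on average to $m(X_1+X_2)-V$, and the customer in service contributes $m$ minus its residual service time. Therefore
\[
E\int_0^t\big(m(X_1+X_2)-V\big)\d s=n(t)\big(m^2-ED^2/2\big)+o(t).
\]
The error is due to the one service in progress at time $t$. It is $o(t)$ because the expected maximum of the squared service times of the customers who have arrived by then is $o(t)$. So the average holding costs of the two kinds are finite together. When they are finite, $EV(t)=o(t)$, since $V$ decreases at a rate of at most one, and hence $n(t)/t\to\lambda$. Thus, for every policy, the average cost is an increasing affine function of the average cost of Section~\ref{sec:avg} with $K_i$ replaced by $mK_i/h$. Now apply Theorem~\ref{th:avg}.\qed

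\medskip
For a single queue with a server that can be switched off, the optimality of threshold rules is well established. See \cite{Heyman} for rules based on the number of customers and \cite{FK} for rules based on the workload. For polling systems, \cite{LSB} showed that exhaustive service dominates other service disciplines in terms of total workload, and \cite{LNT} proved the optimality of exhaustive service among dynamic policies for any number of queues. That it can pay to keep the server idle at an empty queue was studied in \cite{CNS,Pekoz}. Rules in which the server waits according to a timer were analyzed in \cite{BSY,ABS}. Theorems~\ref{th:disc} and~\ref{th:avg} show that, for two queues and total workload, no such rule can do better than the best pair of thresholds, and they identify that pair. In model (W) they also cover fluid inputs and inputs with infinitely many small jumps, which is the generality of the L\'evy polling models in \cite{BK}.

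Our results do not cover the case where work is more costly in one queue than in the other. Exhaustive service then need not be optimal, and the optimal policy can be complicated \cite{Koole}. Heuristics for that case are given in \cite{DVO}, a heavy traffic analysis in \cite{RW}, and asymptotically optimal policies for large switchover times in \cite{HDP}. Nor do we claim a threshold structure for three or more queues. There the state at an empty queue is a vector, and an arrival at one queue affects the time spent waiting at the queues visited before it. The reduction to the one-variable system (\ref{eq:f})--(\ref{eq:phi}) is then no longer available.

\end{document}
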